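# Approximation Schemes for Energy Aware Scheduling on Parallel Processors without Migration

Claude

*Autonomous unpublished manuscript*

## Abstract

Multicore chips and server pools can set the speed of each processor separately, but moving a running job between processors is often too expensive. The resulting problem is to assign jobs with release dates and deadlines to $m$ speed-scalable processors, allowing preemption but not migration, so as to minimize energy. It has been studied since 2007, and the best approximation ratio known for it is a Bell number, which equals 5 for cubic power.

The main contribution of this paper is a deterministic polynomial-time approximation scheme for this problem, with $m$ part of the input. The scheme extends to energy plus weighted tardiness with release dates. In particular it covers energy plus weighted flow time, for which we know of no earlier scheme even on one processor. It also handles general job-dependent energy cost functions and any fixed number of processor types.

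## 1 Introduction

Energy is a major operating cost of computing systems, from phones to data centres. One of the main tools for controlling it is *speed scaling*. A processor running at speed $s$ draws power $s^\beta$, for a constant $\beta>1$, so a scheduler can trade quality of service against energy. With several processors it must also decide where each job runs, and this decision is usually made once per job.

Yao, Demers, and Shenker [24] showed how to meet all deadlines with minimum energy on one processor in polynomial time. The problem remains polynomial on parallel processors if jobs may migrate (see [4]). Albers, Müller, and Schmelzer [2] studied the version without migration. They proved it NP-hard and gave constant factor approximations for several classes of instances, as well as an approximation scheme for the case in which all jobs share one release date and one deadline.

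For general instances, Greiner, Nonner, and Souza [15] obtained the ratio $B_{\lceil\beta\rceil}$, a Bell number. Bampis et al. [7] refined it to $(1+\epsilon)\tilde B_\beta$, where $\tilde B_\beta$ is the $\beta$-th moment of a Poisson variable of mean 1. Both numbers equal 2 for $\beta=2$ and 5 for $\beta=3$. To our knowledge no better ratio was known, nor any hardness result excluding an approximation scheme.

A second standard objective, introduced by Albers and Fujiwara [1], is flow time plus energy. They solved it on one processor for jobs of equal work and weight. For general jobs, constant ratios follow from online algorithms [3, 8], and they carry over to parallel processors at the cost of a Bell number [15]. Megow and Verschae [22] gave an approximation scheme for weighted completion time under an energy budget, on one processor without release dates. Antoniadis et al. [5] recently proved that flow time plus energy is NP-hard even for unit weights, when the power function is part of the input.

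### 1.1 Our results

Throughout, schedules are preemptive and non-migratory, $\beta$ is fixed, and $m$ is part of the input. We compare against the best non-migratory schedule.

**Theorem 1.1.** *For every fixed $\epsilon>0$ there is a deterministic polynomial-time $(1+\epsilon)$-approximation algorithm for minimizing energy on $m$ identical processors subject to arbitrary release dates and deadlines.*

**Theorem 1.2.** *For every fixed $\epsilon>0$ there is a deterministic polynomial-time $(1+\epsilon)$-approximation algorithm for minimizing energy plus weighted tardiness on $m$ identical processors with arbitrary release dates. The same holds for energy plus weighted flow time and for energy plus weighted completion time.*

The schedules use at most $m$ processors and meet every hard deadline. Theorem 1.1 settles the approximability of its problem, because a fully polynomial scheme would solve 3-Partition, already when all jobs share one window. Section 5 extends both theorems to general energy costs and to a fixed number of processor types. With an unbounded number of types the problem is APX-hard [13].

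### 1.2 Our Methodology

Our method is related to the work of Carrasco, Iyengar, and Stein [10] on non-preemptive scheduling of one machine. They add a speed index to an interval-indexed formulation, collapse one dimension of its solution into a distribution, and summarize that distribution by an $\alpha$-point (as in [23]) or an $\alpha$-speed. For tardiness they then raise all speeds, so that the rounding error is paid in energy and never in lateness.

We also use such a speed-up, and our rounding resembles their summary but acts on a different dimension, the processor index. For each interval of a hierarchical partition of time, we view the loads of the $m$ processors as a distribution and keep only its $\alpha$-points, for equally spaced values of $\alpha$. We call these the *$\alpha$-loads*. Rounding to $\alpha$-loads costs a little time and a few extra processors, and a speed-up pays for both.

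The difficulty is that these errors accumulate over the $\Theta(\log n)$ levels of the partition. We therefore need $\Theta(\log n)$ load values, and recording how many processors have each value would give $m^{\Theta(\log n)}$ states. The $\alpha$-loads instead form a monotone sequence of $O(\log n)$ integers of size $O(\log n)$, and there are only polynomially many such sequences. Deciding whether the sequences of neighbouring intervals fit together is an integer program with $O(\log n)$ rows and $O(1)$ ones per column. The method of Jansen and Rohwedder [21] solves it exactly in polynomial time.

Several other ingredients are borrowed:

- Rounding to equally spaced quantiles is the linear grouping of [14]. Enumerating short sequences of small integers in polynomial time appears in [11].
- The shifted partition follows [6, 16].
- Badly placed jobs fall back on a previous solution, and the process is repeated. This follows the clustering schemes of [12].
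- Dynamic programs over hierarchical partitions of time gave quasi-polynomial schemes for non-preemptive problems in [19, 20].

## 2 Problem Formulation

### 2.1 Problem Setting

There are $n$ jobs and, without loss of generality, $m\le n$ processors. Job $j$ has work $\rho_j>0$, an energy coefficient $v_j>0$, a release date $r_j\ge0$, a due date $d_j\ge r_j$, and a weight $w_j>0$, all rational. We also allow $w_j=\infty$ when $d_j>r_j$, with $\infty\cdot0=0$. Running $j$ at speed $s$ draws power $v_js^\beta$. The objective is the energy plus $\sum_jw_j(C_j-d_j)^+$, where $C_j$ is the completion time of $j$.

Infinite weights give the problem of Theorem 1.1. Taking $d_j=r_j$ gives weighted flow time. Weighted completion time differs from this by the non-negative constant $\sum_j w_jr_j$. It therefore suffices to treat this one objective.

By convexity each job runs at constant speed. Put $q=\beta-1$. If job $j$ runs for total time $p$, its energy is $e_j(p)=v_j\rho_j^\beta p^{-q}$. We use only that $e_j$ is positive and non-increasing, and that

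$$e_j(p/\gamma)\le\gamma^q e_j(p)\qquad\text{for all }\gamma\ge1.\tag{2.1}$$

Fix $\eta>0$ with $1/\eta$ an integer of size at least 8, and let $H=\lceil\eta^{-\beta}\rceil$. Constants in $O(\eta)$ depend only on $\beta$. We treat job costs as exactly computable. Evaluating them to relative error $\eta$ changes only these constants.

A *plan* gives each job a processor, a time $p_j>0$, and a closed interval $W_j$, its *window*. The job costs $e_j(p_j)+f_j(W_j)$, where $f_j(W)=w_j(\max W-d_j)^+$ if $W\subseteq[r_j,\infty)$ and $f_j(W)=\infty$ otherwise. The *congestion* of a plan is the least $\lambda$ such that, for every processor $i$ and interval $I$,

$$\sum_{j\text{ on }i:\ W_j\subseteq I}p_j\le\lambda|I|.$$

A plan is *feasible* if its congestion is at most 1. In that case, earliest deadline first on each processor runs every job within its window [18], giving a schedule of no larger cost. Conversely, every schedule gives a feasible plan of no larger cost, with $W_j=[r_j,C_j]$. Hence $\mathrm{OPT}$ is the infimum cost of a feasible plan.

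Sometimes a plan may also *reject* job $j$ at a given penalty $\pi_j$. The next lemma holds with or without rejections.

**Lemma 2.1.**

*(a) Dividing all times by $\gamma\ge1$ divides the congestion by $\gamma$ and multiplies the cost by at most $\gamma^q$.*

*(b) The congestion of a union of plans for disjoint job sets is at most the sum of their congestions.*

*(c) Replacing each $W_j$ by a subinterval of length at least $|W_j|/\kappa$ multiplies the congestion by at most $2\kappa-1$ and does not increase the cost.*

*(d) A plan on $M$ processors, where $m\le M\le(1+\eta)m$, can be turned into a plan on $m$ processors with no larger congestion and at most $1+2^{q+1}\eta$ times the cost.*

*Proof.* Parts (a) and (b) follow from the definitions and (2.1). For (c), if a new window lies in $I$, then the old one lies in $I$ extended by $(\kappa-1)|I|$ on each side. For (d), take the $2(M-m)$ processors whose jobs cost least. They carry at most a $2\eta$ fraction of the cost. Halve the times of their jobs and merge these processors in pairs. ∎

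### 2.2 Interval-Indexed Formulation

We first consider *aligned instances*, which have parameters $K\ge2$ and $h\ge1$. A root interval is split into $K$ equal children, and this is repeated to depth $h$. The resulting intervals are the *cells*. The smallest cells have height 0 and the root has height $h$. A *run* of a cell is a union of consecutive children. A cell of positive height has $g=K(K+1)/2\le K^2-1$ runs.

Each job has a finite penalty $\pi_j$ and a *home*, which is a cell of positive height. An *aligned plan* either rejects the job or gives it a run of its home as its window.

The *parts* of a cell $u$ are its $K$ children and its $g$ runs. A child and the run consisting of that child count as different parts. A job that is not rejected *belongs* to the run that is its window, to its home, and to every ancestor of its home. For a cell or run $a$, the *load* $L_i(a)$ is the total time of the jobs on processor $i$ that belong to $a$.

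**Lemma 2.2.** *An aligned plan has congestion at most $\lambda$ if and only if, for every processor $i$, cell $u$, and run $R$ of $u$,*

$$\sum_{\text{parts }a\text{ of }u,\ a\subseteq R}L_i(a)\le\lambda|R|.\tag{2.2}$$

*Proof.* All jobs counted on the left have windows in $R$, so the condition is necessary.

Conversely, fix an interval $I$. If $I$ contains the root, apply (2.2) to the full run of the root. Otherwise, for each cell $u\not\subseteq I$, let $R_u$ be the union of its children contained in $I$. These children are maximal cells in $I$, so the non-empty runs $R_u$ have disjoint interiors.

Consider a job with window in $I$. Either its home is some $u\not\subseteq I$ and its window lies in $R_u$, or its home lies in a maximal cell in $I$. In both cases it is counted in (2.2) for some $R_u$. Summing these inequalities gives the bound $\lambda|I|$. ∎

Set

$$N=\frac{hK^3}{\eta},\qquad U=(1+\eta)N,\qquad b=1+\Big\lfloor\frac{\eta m}{hK^2}\Big\rfloor,\qquad M=m+hK^2(b-1).$$

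Then $N$ and $U$ are integers, $K$ divides $N$, and $M\le(1+\eta)m$. We measure the loads of a cell $u$ in units of $\delta_u=|u|/N$. For a run $R$ of $u$ we put $\delta_R=\delta_u$, so $|R|/\delta_R$ is an integer.

A *profile* is a non-increasing vector in $\{0,\dots,U\}^M$ that is constant on consecutive blocks of $b$ coordinates, the last block possibly being shorter. There are at most $2hK^2/\eta+1$ blocks. Non-increasing sequences of $k$ values from $\{0,\dots,U\}$ number $\binom{U+k}{k}\le2^{U+k}$. So for fixed $K$ and $\eta$ there are $2^{O(h)}$ profiles, whatever the value of $m$.

A *pattern* of $u$ describes one processor. It consists of a number $y_u$ and a number $y_a$ for each part $a$ of $u$, all in $\{0,\dots,U\}$, subject to two constraints.

1. No run is overloaded by more than a factor $1+\eta$:
$$\sum_{a\subseteq R}y_a\delta_a\le(1+\eta)|R|\qquad\text{for every run }R\text{ of }u.\tag{2.3}$$
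2. The load of $u$ covers the loads of its parts:
$$\sum_{a}y_a\delta_a\le y_u\delta_u.\tag{2.4}$$

Suppose we are given a profile $Y^u$ and a profile $Y^a$ for each part $a$ of $u$. Let $x_y$ count the processors that follow pattern $y$. The profiles are *compatible* if the following system has a solution in non-negative integers:

$$\sum_{y:\ y_a=k}x_y=\big|\{i:Y^a_i=k\}\big|\qquad\text{for }a=u\text{ and each part }a,\quad 0\le k\le U.\tag{2.5}$$

In words, the profiles can be permuted separately so that each of the $M$ coordinates forms a pattern.

## 3 Approximation Algorithm for Aligned Instances

The algorithm, Schedule by $\alpha$-Loads (SAL), is shown in Figure 3.1. In this section $K$ and $\eta$ are constants for the purpose of running times.

> **Schedule by $\alpha$-Loads (SAL)**
>
> **Input:** an aligned instance and $\eta$.
>
> 1. Set $\Phi(u,Y)=0$ for every cell $u$ of height 0 and every profile $Y$.
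> 2. For every other cell $u$ and every choice of profiles $(Y^R)$ for its runs, compute by Lemma 3.2 a plan for the jobs with home $u$. Let $\Psi(u,(Y^R))$ be its cost.
> 3. In order of increasing height, let $\Phi(u,Y^u)$ be the minimum of $\Psi(u,(Y^R))+\sum_{\text{children }u'}\Phi(u',Y^{u'})$ over all profiles of the parts of $u$ that are compatible with $Y^u$.
> 4. Build the plan on $M$ processors that corresponds to the cheapest entry of the root.
> 5. Reduce it to $m$ processors by Lemma 2.1(d), and divide all times by $1+\eta$.
>
> *Figure 3.1*

Profiles are meant to store $\alpha$-loads. Let $z\in\{0,\dots,U\}^M$ have entries $z_{(1)}\ge\dots\ge z_{(M)}$. Its *$\alpha$-load* is the least value exceeded by at most $\alpha M$ entries. For $\alpha=kb/M$ this is $z_{(kb+1)}$. The *$\alpha$-load profile* of $z$ is

$$Y_i=z_{(b\lfloor(i-1)/b\rfloor+1)},\qquad i=1,\dots,M.$$

This rounds loads up, but the next lemma shows that $b-1$ spare processors absorb the whole increase.

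**Lemma 3.1.** *Suppose $z$ vanishes outside its first $k$ coordinates, where $k+b-1\le M$. Its $\alpha$-load profile $Y$ satisfies $z_{(i)}\le Y_i\le z_{(1)}$ for all $i$. Moreover, $Y$ has a rearrangement $y$ with $y_i\le z_i$ for $i\le k$ and $y_i=0$ for $i>k+b-1$.*

*Proof.* The first claim is immediate. The block containing $i+b-1$ starts at an index of at least $i$, so $Y_{i+b-1}\le z_{(i)}$. Among the first $k$ coordinates, give the entry $Y_{i+b-1}$ to the one holding the $i$-th largest value of $z$. Put $Y_1,\dots,Y_{b-1}$ in the next $b-1$ coordinates. Every remaining entry is at most $z_{(k+1)}=0$. ∎

Step 2 chooses speeds and processors for the jobs of one cell. It uses the scheme of Hochbaum and Shmoys [17], which in polynomial time finds a schedule on uniformly related machines whose makespan is within a factor $1+\eta$ of optimal.

**Lemma 3.2.** *Given a cell $u$ and a profile $Y^R$ for each of its runs, consider the aligned plans for the jobs with home $u$ that satisfy $L_i(R)\le Y^R_i\delta_u$ for all $i$ and $R$. In time polynomial in $U$ and the input size we can find one whose cost is at most $\mu=(1+\eta)^{4q+1}$ times that of any other.*

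*Proof.* Measure time in units of $\delta_u$. The *sizes* are $\sigma_k=(\eta/n)(1+\eta)^k$, for $k=0,1,\dots$, up to the first one that is at least $U$. There are $O(\log(nU))$ sizes.

Let $\mathcal N$ consist of 0 and the integers $\lceil(1+1/H)^t\rceil\le n$, for $t=0,1,\dots$, so that $|\mathcal N|=O(\log n)$. For an integer $0\le x\le n$, let $\bar x$ be the largest element of $\mathcal N$ that is at most $x$. Then $\bar x\ge x/(1+1/H)\ge x-x/H$, and integrality gives

$$\bar x\ge x-\lfloor x/H\rfloor\ge\lceil x/H\rceil.\tag{3.1}$$

A *list* is a multiset of sizes, called *slots*, in which the number of slots of size at least $\sigma_k$ lies in $\mathcal N$ for every $k$. These numbers form a monotone sequence, so there are $(nU)^{O(1)}$ lists.

For every choice of one list per run, do the following.

1. Use [17] to pack the list of each run $R$ on the processors with $Y_i^R>0$, treating $Y_i^R$ as a machine speed. Discard the choice unless all slots are packed and each processor $i$ receives at most $(1+\eta)^3Y_i^R$.
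2. Next to each slot of size $\sigma$, add a *companion* of size $\eta\sigma$.
3. Find a minimum-cost assignment in which each job is rejected or gets its own slot or companion. A place of size $p$ in run $R$ costs job $j$ the amount $e_j(p)+f_j(R)$.
4. Divide all times by $(1+\eta)^4$.

The result respects the profiles. We return the cheapest one.

Now take any plan that respects the profiles, and round each of its times up to a size. The cost does not increase. A non-zero load becomes at most $(1+\eta)Y_i^R+\eta\le(1+\eta)^2Y_i^R$, because $Y_i^R\ge1$.

Fix a run $R$, and let $n_k$ be the number of its jobs of size at least $\sigma_k$. Consider the list with counts $\bar n_k$. Its $i$-th largest slot is no larger than the $i$-th largest job, so this list is not discarded.

Order the jobs of $R$ by non-increasing size and split them into $H$ classes by rank modulo $H$. Mark the class of least total cost. Among the first $n_k$ jobs, at most $n_k-\lfloor n_k/H\rfloor$ are unmarked and at most $\lceil n_k/H\rceil$ are marked. By (3.1), both numbers are at most $\bar n_k$.

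Assigning greedily from the largest job, each unmarked job therefore gets a slot at least as large as itself. Likewise, each marked job gets a companion of at least $\eta$ times its size. By (2.1) the cost grows by a factor of at most $1+\eta^{-q}/H\le1+\eta$. The final division contributes a factor $(1+\eta)^{4q}$. ∎

Step 3 tests compatibility. The following is the divide-and-conquer method of [21], specialized to our system.

**Lemma 3.3.** *System (2.5) can be solved, or shown to have no solution, in time $2^{O(h)}m^{O(1)}$.*

*Proof.* Add the implied equation $\sum_yx_y=M$, and write the system as $Ax=c$. The 0/1 matrix $A$ has $O(h)$ rows and $h^{O(1)}$ columns. Each column has $\omega=K+g+2$ ones. By the Beck–Fiala theorem [9], any multiset of such columns can be split in two so that each of the two sums differs from half the total by less than $\omega$ in every coordinate.

Split a solution recursively in this way, to depth $\ell=\lceil\log_2M\rceil$. By induction, every piece at depth $i$ has its sum at $\ell_\infty$-distance less than $2\omega$ from $c/2^i$. The added equation shows that a piece at depth $\ell$ has at most $2\omega$ columns.

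Let $\mathcal F_\ell$ be the set of sums of at most $2\omega$ columns that lie within $2\omega$ of $c/2^\ell$. For $i<\ell$, let $\mathcal F_i$ be the set of sums of two members of $\mathcal F_{i+1}$ that lie within $2\omega$ of $c/2^i$. Each set has at most $(4\omega+1)^{O(h)}$ elements. The system is solvable exactly when $c\in\mathcal F_0$, and a solution is recovered by backtracking. ∎

### 3.1 Feasibility

**Lemma 3.4.** *The output of SAL is a feasible aligned plan on $m$ processors. Its cost is at most $1+O(\eta)$ times the cheapest entry of the root.*

*Proof.* We claim that every finite entry $\Phi(u,Y^u)$ yields a plan on $M$ processors for the jobs with home in the subtree of $u$. This plan has cost $\Phi(u,Y^u)$, has loads $L_i(u)\le Y^u_i\delta_u$, and satisfies (2.2) throughout the subtree with $\lambda=1+\eta$.

At height 0 there are no such jobs. Otherwise, take the minimizing profiles and a solution of (2.5). Give its $M$ patterns to the processors so that processor $i$ gets $y_u=Y_i^u$. For each part $a$, the values $y_a$ in these patterns are a rearrangement of $Y^a$. We can therefore rename the processors of the jobs belonging to $a$ so that each processor has load at most $y_a\delta_a$ in $a$.

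This renaming preserves (2.2) within each child. Constraint (2.3) gives (2.2) at $u$, and (2.4) gives the bound on $L_i(u)$. The claim follows.

By Lemma 2.2, the plan of step 4 has congestion at most $1+\eta$. Parts (d) and (a) of Lemma 2.1 complete the proof. ∎

### 3.2 Approximation Ratio

**Theorem 3.1.** *SAL runs in time $2^{O(h)}$ times a polynomial in the input size. Its output costs at most $1+O(\eta)$ times as much as any feasible aligned plan on $m$ processors.*

*Proof.* There are $2^{O(h)}$ cells, and each has $2^{O(h)}$ choices of profiles for itself and its parts. The running time follows from Lemmas 3.2 and 3.3.

Fix a feasible aligned plan on $m$ processors, with loads $L_i^*$. Let $\mathrm{cost}^*(u)$ be its cost on the jobs with home in the subtree of $u$, including penalties. Put $m_t=m+tK^2(b-1)$, so $m_h=M$. We show that every cell $u$ of height $t$ has a profile $Y^u$, with a rearrangement $y^u$, such that

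- (i) $\Phi(u,Y^u)\le\mu\cdot\mathrm{cost}^*(u)$;
- (ii) $y_i^u\delta_u\le L_i^*(u)+tK^2\delta_u$ for $i\le m$;
- (iii) $y_i^u=0$ for $i>m_t$.

Applying (i) to the root, together with Lemma 3.4, proves the theorem.

For $t=0$ take the zero vector. Let $t\ge1$, and suppose the vectors of the children of $u$ have been chosen.

*The runs.* For a run $R$ of $u$, consider the vector with entries $\lceil L_i^*(R)/\delta_u\rceil$ for $i\le m$ and zeros elsewhere. Its entries are at most $|R|/\delta_u$. Let $Y^R$ be its $\alpha$-load profile.

After renaming processors separately for each run, the fixed plan respects all the profiles $Y^R$. So $\Psi(u,(Y^R))$ is at most $\mu$ times its cost on the jobs with home $u$.

Lemma 3.1 gives a rearrangement $y^R$ of $Y^R$ with $y_i^R\delta_u\le L_i^*(R)+\delta_u$ for $i\le m$, and with at most $b-1$ other non-zero entries. Move these other entries to coordinates $i$ in the range $m_{t-1}<i\le m_t-(b-1)$, using different coordinates for different runs. There is room because $g\le K^2-1$.

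*The constraints (2.3).* We check that, in each coordinate $i$, the numbers $y_i^a$ satisfy (2.3). There are three cases.

If $i\le m$, use (ii) for the children, (2.2) for the fixed plan, and $|u|\le K|R|$. This gives

$$\sum_{a\subseteq R}y_i^a\delta_a\le|R|+\frac{(t-1)K^2|R|}{N}+\frac{g|u|}{N}\le\Big(1+\frac{tK^3}{N}\Big)|R|\le(1+\eta)|R|.$$

If $m<i\le m_{t-1}$, only children have non-zero entries. Each child $u'$ contributes at most $U\delta_{u'}=(1+\eta)|u'|$.

If $i>m_{t-1}$, only one run can have a non-zero entry, and it contributes at most its own length.

*The cell.* Let $z_i=\lceil\sum_ay_i^a\delta_a/\delta_u\rceil$, where the sum is over all parts of $u$. Constraint (2.3) for the full run gives $z_i\le U$. The vector $z$ vanishes beyond coordinate $m_t-(b-1)$, and for $i\le m$,

$$z_i\delta_u\le L_i^*(u)+(t-1)K^2\delta_u+(g+1)\delta_u\le L_i^*(u)+tK^2\delta_u.$$

Let $Y^u$ be the $\alpha$-load profile of $z$. Lemma 3.1 gives a rearrangement $y^u$ that satisfies (ii) and (iii).

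Finally, give the entry $Y_k^u\ge z_{(k)}$ to the coordinate $i$ that holds the $k$-th largest value of $z$. Together with the numbers $y_i^a$, this entry forms a pattern. These $M$ patterns solve (2.5), so the chosen profiles are compatible. Step 3 and the induction hypothesis now give (i). ∎

## 4 Extension to Arbitrary Deadlines and Weighted Tardiness

We now reduce the problem of Section 2.1 to aligned instances of logarithmic depth. The reduction takes a feasible plan $\hat S$, without rejections, and improves it. Let $Z_j<\infty$ be the cost of job $j$ in $\hat S$, and let $Z=\sum_jZ_j$. Define

$$\pi_j=\eta^{-q}Z_j,\qquad \tau_j=Z_j/w_j,\qquad F_j=d_j-r_j+\tau_j/H,\qquad I_j=[r_j,\,r_j+H^2F_j].$$

Here $\tau_j=0$ if $w_j=\infty$. In all cases $F_j>0$. The first lemma shows that $F_j$ fixes the length of the window of job $j$ up to a constant factor.

**Lemma 4.1.** *For every feasible plan $S^*$ there is a feasible plan, with rejections at penalties $\pi_j$, of cost at most $\mathrm{cost}(S^*)+Z/H$. In it, every job that is not rejected has $W_j\subseteq I_j$ and $|W_j|\ge F_j$.*

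*Proof.* We may assume that $S^*$ has finite cost. Let $\tau_j^*=(\max W_j^*-d_j)^+$, where $W_j^*$ is the window of $j$ in $S^*$.

If $\tau_j^*>H\tau_j$, then $w_j$ is finite and $S^*$ pays more than $HZ_j\ge\pi_j$ for job $j$. Reject it.

Otherwise, enlarge its window to $[r_j,\ d_j+\max\{\tau_j^*,\tau_j/H\}]$. This adds at most $Z_j/H$ to the cost and does not increase the congestion. The new length lies between $F_j$ and $d_j-r_j+H\tau_j\le H^2F_j$. ∎

Let $K=H^H$. Let $D$ be the least integer with $K^D\ge nH$, and let $h=(H-1)D$. Then $h=O(\log n)$. A *shift* is a triple with $s_1,s_2\in\{0,\dots,H-1\}$ and $s_3\in\{0,\dots,K^h-1\}$. There are polynomially many shifts, and each determines the following structure.

*Levels.* Level $\ell\in\mathbb Z$ has length $c_\ell=H^{s_1}K^\ell$. With $\nu_j=\lfloor\log_HF_j\rfloor$, job $j$ has level $\ell_j=\lfloor(\nu_j-s_1)/H\rfloor$.

*Bands.* Level $\ell$ is *skipped* if $\lfloor\ell/D\rfloor\equiv s_2\pmod H$. The other levels form *bands* of $h$ consecutive levels, separated by $D$ skipped levels.

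*Grids.* A band with lowest level $\ell_0$ has the nested grids $G_\ell=s_3c_{\ell_0}+c_\ell\mathbb Z$, for $\ell_0\le\ell\le\ell_0+h$.

Job $j$ is *set aside* if one of the following holds:

- (a) $(\nu_j-s_1)\bmod H\notin\{1,\dots,H-4\}$;
- (b) level $\ell_j$ is skipped;
- (c) neither (a) nor (b) holds, and the interior of $I_j$ meets the grid $G_{\ell_j+1}$ of its band.

If (a) fails, then $H^{\nu_j}\le F_j<H^{\nu_j+1}$ gives

$$Hc_{\ell_j}\le F_j\qquad\text{and}\qquad|I_j|\le c_{\ell_j+1}/H.\tag{4.1}$$

**Lemma 4.2.** *Under a uniformly random shift, each job is set aside with probability at most $7/H$.*

*Proof.* Events (a) and (b) have probabilities $4/H$ and $1/H$. Fix $s_1$ and $s_2$ for which neither holds. Since $|I_j|\ge c_{\ell_0}$, the interval $I_j$ contains at most $2|I_j|/c_{\ell_0}$ multiples of $c_{\ell_0}$. Each lies in $G_{\ell_j+1}$ with probability $c_{\ell_0}/c_{\ell_j+1}$. By (4.1), event (c) has probability at most $2/H$. ∎

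If job $j$ is not set aside, its home is the interval between consecutive points of $G_{\ell_j+1}$ that contains $I_j$. Within a band, the jobs whose homes lie between two consecutive points of $G_{\ell_0+h}$ form an aligned instance with parameters $K$ and $h$. At most $n$ of these instances are non-empty. Figure 4.1 combines their solutions.

> **Improve**
>
> **Input:** a feasible plan $\hat S$ and $\eta$.
>
> 1. For each shift, do steps 2 to 4.
> 2. Run SAL on every non-empty aligned instance, and take the union of the plans.
> 3. Add each job that was rejected or set aside, with its processor and window from $\hat S$ and with $\eta$ times its time in $\hat S$.
> 4. Divide all times by $1+2\eta$.
> 5. Return the cheapest plan among $\hat S$ and the plans found.
>
> *Figure 4.1*

**Theorem 4.1.** *Improve runs in polynomial time. It returns a feasible plan, without rejections, of cost at most $(1+O(\eta))\,\mathrm{OPT}+O(\eta)Z$.*

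*Proof.* The running time follows from Theorem 3.1 and $h=O(\log n)$.

*Feasibility.* The roots within one band have disjoint interiors, so the union of their plans is feasible. Windows in a band have lengths between $c_{\ell_0}$ and $c_{\ell_0+h}$. Hence a window in a lower band is shorter than a window in a higher band by a factor of at least $K^D\ge nH$.

Fix a processor and an interval $I$, and consider the highest band that has a window inside $I$. Its jobs contribute at most $|I|$ to the load in $I$. Each job of a lower band has $p_j\le|W_j|\le|I|/(nH)$, so these jobs contribute at most $\eta|I|$ in total.

Thus step 2 produces congestion at most $1+\eta$. Step 3 adds at most $\eta$, and step 4 makes the plan feasible.

*Cost.* Fix a feasible plan $S^*$. Take the plan of Lemma 4.1 and remove the jobs that are set aside. Shrink each remaining window to the largest subinterval with endpoints in $G_{\ell_j}$. The new window is a run of the job's home, and by (4.1) it keeps at least a $1-2/H$ fraction of the length.

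By Lemma 2.1(c) and (a), a speed-up by $1+O(\eta)$ restores feasibility. Restricting the result gives a feasible aligned plan for each aligned instance. By Theorem 3.1, the plans of step 2 therefore have total cost at most

$$(1+O(\eta))\big(\mathrm{cost}(S^*)+Z/H\big),$$

including penalties.

By (2.1), a job added in step 3 costs at most $\pi_j$. For rejected jobs this amount has already been counted. By Lemma 4.2, some shift sets aside jobs of total penalty at most $7\eta^{-q}Z/H\le7\eta Z$. Step 4 multiplies the cost by $1+O(\eta)$. Taking the infimum over $S^*$ finishes the proof. ∎

*Proof of Theorems 1.1 and 1.2.* Assume $\epsilon\le1$. Choose $\eta$ so that the bound of Theorem 4.1 is at most $(1+\epsilon/4)\,\mathrm{OPT}+(\epsilon/4)Z$.

Let $\Lambda$ be the minimum of 1 and all positive values $d_j-r_j$. Start with all jobs on one processor, with $W_j=[r_j,r_j+\Lambda]$ and $p_j=\Lambda/n$. This plan is feasible and has finite cost $Z^{(0)}$.

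In any feasible plan, job $j$ either has time at most $d_j-r_j+1$ or has a window that ends more than one unit after $d_j$. So it costs at least $\min\{e_j(d_j-r_j+1),\,w_j\}$. Hence $\log(Z^{(0)}/\mathrm{OPT})$ is bounded by a polynomial in the input size.

After $k$ applications of Improve, the cost is at most

$$\frac{1+\epsilon/4}{1-\epsilon/4}\,\mathrm{OPT}+4^{-k}Z^{(0)}\le\Big(1+\frac{2\epsilon}{3}\Big)\mathrm{OPT}+4^{-k}Z^{(0)}.$$

Polynomially many rounds therefore give cost at most $(1+\epsilon)\,\mathrm{OPT}$.

In every round, $Z_j$ lies between the lower bound above and $Z^{(0)}$, so all levels are polynomially bounded. Each window and time is either built afresh from a grid or inherited from the previous round, with times multiplied by a constant. All numbers thus keep polynomial length. The final plan has finite cost, so it meets every hard deadline. ∎

## 5 Extension to General Energy Cost Functions

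### 5.1 Job-Dependent Costs

Following [10], let each job have its own cost function. We write it as the cost $e_j(p)$ of completing job $j$ within total running time $p$. The growth condition below is the one used for tardiness in [10], expressed in terms of time.

**Assumption 5.1.** *There is a constant $q>0$ such that every $e_j$ is positive, non-increasing, and satisfies (2.1). Each $e_j$ can be evaluated in polynomial time to any fixed relative error, and $|\log e_j(1)|$ is polynomially bounded in the input size.*

Convexity is not required. The assumption allows job-dependent exponents $1<\beta_j\le q+1$. It also allows a static power term that is paid while a job runs, if $e_j(p)$ is taken to be the least cost over all running times up to $p$.

**Theorem 5.1.** *Theorems 1.1 and 1.2 hold for all cost functions that satisfy Assumption 5.1.*

*Proof.* Put $\beta=q+1$. Sections 2 to 4 use only positivity, monotonicity, and (2.1), apart from the bounds on the magnitudes of costs in the last proof. Those bounds follow because $|\log e_j(p)-\log e_j(1)|\le q|\log p|$. ∎

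### 5.2 Several Processor Types

Now suppose that there are $m_\theta$ processors of type $\theta$, and that job $j$ costs $e_{j\theta}(p)$ on a processor of that type.

**Theorem 5.2.** *Theorems 1.1 and 1.2 hold for any fixed number of processor types, provided every $e_{j\theta}$ satisfies Assumption 5.1.*

*Proof.* We may assume $1\le m_\theta\le n$. Define $b$, $M$, and profiles separately for each type, and index $\Phi$ and $\Psi$ by one profile per type in place of each profile. Test (2.5) separately for each type. The number of choices per cell remains $2^{O(h)}$.

In Lemma 3.2, enumerate one list for each pair of a run and a type. Charge $e_{j\theta}(p)+f_j(R)$ for a place of size $p$ in that pair's list. The number of pairs is constant, and the marking argument applies to each pair separately.

Lemma 2.1(d), Lemma 3.4, and the construction of the vectors in Theorem 3.1 are applied to each type separately. They then rename or merge only processors of the same type, so their cost bounds are unchanged. The arguments of Section 4 never move a job to another processor, and they apply as written. In the lower bound on the cost of a job, take the minimum over the types. ∎

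## 6 Conclusion

We have given approximation schemes for speed scaling on parallel processors without migration, both with hard deadlines and with weighted tardiness or weighted flow time. The central step is to summarize the processors by their $\alpha$-loads. This keeps polynomially many states while leaving errors small enough for a speed-up to absorb.

The exponent of the running time grows exponentially in a power of $1/\epsilon$, and we do not know whether an efficient approximation scheme exists. The method also relies on unbounded speeds, since jobs that are set aside are run much faster. It therefore gives no guarantee under a speed limit. We expect $\alpha$-loads to be useful in other problems where many identical machines must be tracked across many time scales.
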